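\documentclass[reqno, 11pt, a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm, mathrsfs}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\newcommand*{\Z}{\mathbb{Z}}
\renewcommand*{\d}{\mathrm{d}}
\newcommand*{\e}{\mathrm{e}}
\newcommand*{\flip}{\mathrm{flip}}

\title[A short proof of the coarse MLSI]{Free-energy dissipation behind frozen walls: \\ a short proof of the coarse MLSI}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
    A large magnet may take very long to equilibrate, but a magnet cut into small pieces does not.
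    We turn this observation into a short proof of a theorem of K\"oppl and Steenbeck: at every positive temperature, Ising Glauber dynamics satisfies a \emph{coarse} modified log-Sobolev inequality, and so it dissipates all excess free energy.
    We freeze the spins on a sparse grid of walls and differentiate one function of time along the resulting dynamics.
    The argument needs no conditional entropies and no finite-volume functional inequality, only the convergence of a finite irreducible Markov chain to its stationary law.
\end{abstract}
\maketitle

\section{The problem of bounding free energy by entropy production}

A reversible spin dynamics \((S_t)_{t \geq 0}\) comes with two functionals on translation-invariant laws: the excess \(h \geq 0\) of the free energy per site over its minimum, and the entropy production \(\sigma \geq 0\), which is the rate at which \(h\) decreases.
Since Holley \cite{Hol71}, this pair has been used to show that the weak limit points of \(\mu S_t\) are Gibbs measures.
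That alone does not give \(h(\mu S_t) \to 0\), because \(h\) is only lower semicontinuous.
A modified log-Sobolev inequality \(\sigma \geq \delta h\) would give it, but such inequalities are tied to the uniqueness regime.
K\"oppl and Steenbeck \cite{KS26} found the following substitute.

\begin{definition}[Coarse MLSI, \cite{KS26}]
    The dynamics satisfies a \emph{coarse modified log-Sobolev inequality} if to each \(\epsilon > 0\) corresponds a \(\delta > 0\) with \(\sigma(\mu) \geq \delta\,(h(\mu) - \epsilon)\) for all translation-invariant \(\mu\).
\end{definition}

They proved it for Ising Glauber dynamics at all positive temperatures and deduced that \(h(\mu S_t) \to 0\).
Their proof, the only earlier one we know, goes through the relative entropy of a box conditioned on its infinite exterior, cf.~\cite{FS77}.
This quantity is compared with \(h\) by separating energy, entropy and pressure and representing the entropy through the lexicographic past.
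It is compared with \(\sigma\) by a finite-volume MLSI and a computation of conditional Radon--Nikodym derivatives.

We keep from \cite{KS26} the use of a cube of fixed size, with its finitely many boundary conditions and small surface-to-volume ratio.
The intermediate quantity and both comparisons are replaced by the following fact about finite Markov chains.
Here \(I(\rho \,\vert\, \pi) = \rho[\log (\rho/\pi)]\) denotes relative entropy.

\begin{theorem}[Kernel bound \(\Rightarrow\) entropy bound]\label{theorem:kernel}
    Let \(L\) generate a continuous-time Markov chain on a finite set \(E\), and let \(\rho\) and \(\pi\) be probability measures on \(E\) with \(\pi > 0\). Suppose that, for some \(a, b, T \geq 0\),
    \begin{align}
        \rho[-Lv/v] &\leq a && \text{for all } v \colon E \to (0,\infty), \label{eq:a} \\
        \e^{TL}(\omega, \omega') &\leq \e^{b}\, \pi(\omega') && \text{for all } \omega, \omega' \in E. \label{eq:b}
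    \end{align}
    Then \(I(\rho \,\vert\, \pi) \leq aT + b\).
\end{theorem}
\begin{proof}
    For \(\alpha > 0\) put \(v_0 = \alpha + \rho/\pi\) and \(v_t = \e^{tL} v_0 \geq \alpha\).
    By \eqref{eq:a} we have \(\frac{\d}{\d t} \rho[\log v_t] = \rho[L v_t / v_t] \geq -a\), and by \eqref{eq:b} we have \(v_T \leq \e^b \pi[v_0] = \e^b(1+\alpha)\). Hence
    \begin{align*}
        I(\rho \,\vert\, \pi)
        \leq \rho[\log v_0]
        \leq aT + \rho[\log v_T]
        \leq aT + b + \log(1+\alpha),
    \end{align*}
    and we let \(\alpha \downarrow 0\).
\end{proof}

\begin{remark}
    This principle is classical. The best constant in \eqref{eq:a} is the rate function of Donsker and Varadhan, and differentiating \(\rho[\log \e^{tL} v]\) is their way of comparing continuous and discrete time \cite{DV75}.
    That kernel bounds imply defective log-Sobolev inequalities goes back to Davies and Simon \cite{DS84}.
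\end{remark}

Our contribution is the choice of \(L\).
Entropy production gives \eqref{eq:a} \emph{one site at a time}, so we are free to switch off the dynamics at any sites we like.
If we switch it off on a grid of walls, the system falls apart into independent cubes, and \eqref{eq:b} holds at a time \(T\) independent of the volume, with \(b\) proportional to the number of frozen spins.
The next section carries this out.

\section{The coarse MLSI for Ising Glauber dynamics}

We fix notation in Section~\ref{subsection:setting}, state the theorem and its consequence for the free energy in Section~\ref{subsection:result}, and prove the theorem in Section~\ref{subsection:proof}.

\subsection{Setting and notation}\label{subsection:setting}

The setting is that of \cite{KS26}, with arbitrary \(d \geq 1\) and \(\beta > 0\).

\subsubsection{Dynamics and Gibbs measures}
Let \(\Omega = \{\pm 1\}^{\Z^d}\), and let \(\mathcal{P}_\theta\) be the set of translation-invariant probability measures on \(\Omega\).
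For finite \(\Lambda \subset \Z^d\), let \(\Omega_\Lambda = \{\pm 1\}^\Lambda\), and write \(\omega_\Lambda\) for restrictions and \(\mu_\Lambda\) for marginals.
Reversing the spin at \(x\) turns \(\omega\) into \(\omega^x = \flip_x(\omega)\).
The Glauber semigroup \((S_t)_{t \geq 0}\) has the generator
\begin{align*}
    (\mathscr{L} f)(\omega) = \sum_{x \in \Z^d} c(x,\omega)\,[f(\omega^x) - f(\omega)],
    \qquad
    c(x,\omega) = \e^{-\beta \sum_{y \sim x} \omega_x \omega_y}.
\end{align*}
Let \(\gamma_{\Lambda,\eta}\) be the Ising measure on \(\Omega_\Lambda\) with boundary condition \(\eta\). Its weights are proportional to \(\exp(\beta \sum \omega_x \omega_y)\), where the sum runs over the nearest-neighbour edges meeting \(\Lambda\) and \(\omega = \eta\) outside \(\Lambda\).
The rates \(c\) are in detailed balance with \(\gamma_{\Lambda, \eta}\).

Fix a translation-invariant Gibbs measure \(\nu\), so that \(\gamma_{\Lambda,\eta}\) is the conditional law under \(\nu\) of the spins in \(\Lambda\) given the spins \(\eta\) outside.
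Given all other spins, and therefore given any subset of them, a spin takes either value with probability at least \(q = (1 + \e^{4d\beta})^{-1}\). Thus
\begin{align}\label{eq:finite_energy}
    \nu_\Lambda(\omega_\Lambda) \geq q^{\vert \Lambda \vert}
    \qquad \text{for all finite } \Lambda \text{ and all } \omega_\Lambda \in \Omega_\Lambda.
\end{align}
We put \(K = \log(2/q)\).

\subsubsection{Free energy and entropy production}
Let \(F\) be the specific free energy, that is, energy minus entropy per site, and let \(\Lambda_N = [-N,N]^d \cap \Z^d\).
For \(\mu \in \mathcal{P}_\theta\), the relative entropy density exists and equals the excess free energy \cite[Chapter~15]{Geo11}:
\begin{align}\label{eq:h}
    h(\mu)
    := \lim_{N \to \infty} \frac{I(\mu_{\Lambda_N} \,\vert\, \nu_{\Lambda_N})}{\vert \Lambda_N \vert}
    = F(\mu) - \min_{\mathcal{P}_\theta} F.
\end{align}
By \eqref{eq:finite_energy}, \(0 \leq h(\mu) \leq K\).
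The entropy production per site is
\begin{align*}
    \sigma(\mu) = m\Big[\log \frac{\d m}{\d m'}\Big] \in [0,\infty],
    \qquad \text{where } m = c(0,\cdot)\,\mu \text{ and } m' = m \circ \flip_0^{-1},
\end{align*}
with \(\sigma(\mu) = \infty\) unless \(m \ll m'\).

\subsection{Main result}\label{subsection:result}

The following is \cite[Theorem~2.1]{KS26}, with the constants produced by our proof.

\begin{theorem}[Coarse MLSI at every positive temperature]\label{theorem:main}
    For each integer \(n \geq 2\) there is a \(T_n \in (0,\infty)\) such that
    \begin{align}\label{eq:main}
        h(\mu) \leq \frac{Kd}{n} + \frac{T_n}{2}\, \sigma(\mu)
        \qquad \text{for all } \mu \in \mathcal{P}_\theta.
    \end{align}
    In particular, given \(\epsilon > 0\), any \(n \geq \max\{2, Kd/\epsilon\}\) and \(\delta = 2/T_n\) yield \(\sigma(\mu) \geq \delta\,(h(\mu) - \epsilon)\) for all \(\mu \in \mathcal{P}_\theta\).
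\end{theorem}

As in \cite{KS26}, the passage to long-time behaviour uses the de Bruijn-type identity \cite[Theorem~1]{Han96}: for \(\mu \in \mathcal{P}_\theta\) and \(t \geq 0\),
\begin{align}\label{eq:de_bruijn}
    h(\mu S_t) = h(\mu) - \int_0^t \sigma(\mu S_s)\, \d s.
\end{align}
This identity plays no part in the proof of Theorem~\ref{theorem:main}.

\begin{corollary}[All excess free energy is dissipated]\label{corollary:dissipation}
    As \(t \to \infty\), \(F(\mu S_t)\) converges to \(\min_{\mathcal{P}_\theta} F\), uniformly in \(\mu \in \mathcal{P}_\theta\).
\end{corollary}
\begin{proof}
    By \eqref{eq:de_bruijn}, \(s \mapsto h(\mu S_s)\) is non-increasing and \(\int_0^t \sigma(\mu S_s)\, \d s \leq K\).
    Averaging \eqref{eq:main} for \(\mu S_s\) over \(s \in [0,t]\) therefore gives
    \begin{align}\label{eq:rate}
        h(\mu S_t) \leq \frac{Kd}{n} + \frac{K T_n}{2t}.
    \end{align}
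    Let \(t \to \infty\) and then \(n \to \infty\), and recall \eqref{eq:h}.
\end{proof}

\begin{remark}
    The constant \(T_n\) is a mixing time for one cube of side \(n-1\), see \eqref{eq:Tn}. Any bound on it turns \eqref{eq:rate} into a rate of convergence.
\end{remark}

\subsection{Proof of the coarse MLSI}\label{subsection:proof}

Fix \(n \geq 2\). For \(k \geq 1\), let \(V = \Lambda_{kn}\), and let the \emph{walls} \(W\) consist of the sites of \(V\) having some coordinate divisible by \(n\).
The remainder \(V \setminus W\) is the union of the cubes
\begin{align*}
    nz + \{1, \dots, n-1\}^d, \qquad z \in \{-k, \dots, k-1\}^d,
\end{align*}
and all outer neighbours of each cube lie in \(W\).
There are at most \(\vert W \vert\) cubes, since each has its own corner \(nz \in W\).
Glauber dynamics with frozen walls is the Markov chain on \(\Omega_V\) with generator
\begin{align*}
    (Lv)(\omega) = \sum_{x \in V \setminus W} c(x,\omega)\,[v(\omega^x) - v(\omega)].
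\end{align*}
The two lemmas below verify the two hypotheses of Theorem~\ref{theorem:kernel} for this chain.
The first is a form of the standard comparison between Dirichlet form and entropy production, cf.~\cite{DSC96}.

\begin{lemma}[Entropy production controls each site]\label{lemma:site}
    If \(\mu \in \mathcal{P}_\theta\), \(x \in \Z^d\), and \(v > 0\) depends on finitely many spins, then
    \begin{align*}
        \mu\Big[c(x,\cdot)\Big(1 - \frac{v \circ \flip_x}{v}\Big)\Big] \leq \frac{\sigma(\mu)}{2}.
    \end{align*}
\end{lemma}

\begin{lemma}[Kernel bound with frozen walls]\label{lemma:walls}
    There is a \(T_n \in (0,\infty)\), not depending on \(k\), such that \(\e^{T_n L}(\omega,\omega') \leq \e^{K \vert W \vert}\, \nu_V(\omega')\) for all \(\omega, \omega' \in \Omega_V\).
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
    Assume \(\sigma(\mu) < \infty\), and take \(\rho = \mu_V\) and \(\pi = \nu_V\).
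    Summing Lemma~\ref{lemma:site} over \(x \in V \setminus W\) gives \eqref{eq:a} with \(a = \vert V \vert \sigma(\mu)/2\), and Lemma~\ref{lemma:walls} is \eqref{eq:b} with \(b = K \vert W \vert\).
    By Theorem~\ref{theorem:kernel},
    \begin{align*}
        \frac{I(\mu_V \,\vert\, \nu_V)}{\vert V \vert}
        \leq K \frac{\vert W \vert}{\vert V \vert} + \frac{T_n}{2}\, \sigma(\mu).
    \end{align*}
    As \(k \to \infty\), the left side tends to \(h(\mu)\), and \(\vert W \vert / \vert V \vert \to 1 - (1 - 1/n)^d \leq d/n\).
\end{proof}

It remains to prove the lemmas.

\begin{proof}[Proof of Lemma~\ref{lemma:site}]
    By translation invariance we may take \(x = 0\), and we may assume \(m \ll m'\).
    Put \(\varphi = \d m / \d m'\) and \(r = (v \circ \flip_0)/v\).
    Since \(r \circ \flip_0 = 1/r\), we have \(m[1/(\varphi r)] \leq m'[1/r] = m[r]\).
    Applying \(\log y \geq 1 - 1/y\) twice, we obtain
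    \[
        \sigma(\mu)
        = m\Big[\log(\varphi r) + \log \frac{1}{r}\Big]
        \geq m\Big[1 - \frac{1}{\varphi r}\Big] + m[1 - r]
        \geq 2\, m[1 - r]. \qedhere
    \]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:walls}]
    In a cube \(B\) of side \(n-1\) with boundary condition \(\eta\), Glauber dynamics is a finite irreducible chain, so its transition probabilities \(p_t^{B,\eta}\) converge to \(\gamma_{B,\eta} > 0\).
    Up to translation there are only finitely many such chains. Hence there is a \(T_n \in (0,\infty)\) with
    \begin{align}\label{eq:Tn}
        p_{T_n}^{B,\eta}(\zeta,\zeta') \leq 2\, \gamma_{B,\eta}(\zeta')
        \qquad \text{for all } B, \eta, \zeta, \zeta'.
    \end{align}
    The walls never move, so \(\e^{T_n L}(\omega,\omega') = 0\) unless \(\omega\) and \(\omega'\) have the same restriction \(\eta\) to \(W\).
    Given \(\eta\), the cubes \(B\) of \(V \setminus W\) evolve independently under \(L\). Under \(\nu\) they are conditionally independent, with laws \(\gamma_{B,\eta}\).
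    Therefore, by \eqref{eq:Tn} and \eqref{eq:finite_energy},
    \begin{align*}
        \e^{T_n L}(\omega,\omega')
        = \prod_B p_{T_n}^{B,\eta}(\omega_B, \omega'_B)
        &\leq 2^{\vert W \vert} \prod_B \gamma_{B,\eta}(\omega'_B) \\
        &= 2^{\vert W \vert}\, \frac{\nu_V(\omega')}{\nu_W(\eta)}
        \leq (2/q)^{\vert W \vert}\, \nu_V(\omega'). \qedhere
    \end{align*}
\end{proof}

\subsection*{Disclosure of AI use}
This note, including its proof, was produced by an AI model. The notion of a coarse MLSI, the inequality itself and Corollary~\ref{corollary:dissipation} are due to \cite{KS26}.

\begin{thebibliography}{DSC96}

\bibitem[DS84]{DS84}
E.~B. Davies and B.~Simon.
\newblock Ultracontractivity and the heat kernel for Schr\"odinger operators and Dirichlet Laplacians.
\newblock \emph{J. Funct. Anal.}, 59:335--395, 1984.

\bibitem[DSC96]{DSC96}
P.~Diaconis and L.~Saloff-Coste.
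\newblock Logarithmic Sobolev inequalities for finite Markov chains.
\newblock \emph{Ann. Appl. Probab.}, 6:695--750, 1996.

\bibitem[DV75]{DV75}
M.~D. Donsker and S.~R.~S. Varadhan.
\newblock Asymptotic evaluation of certain Markov process expectations for large time, I.
\newblock \emph{Comm. Pure Appl. Math.}, 28:1--47, 1975.

\bibitem[FS77]{FS77}
H.~F\"ollmer and J.~L. Snell.
\newblock An ``inner'' variational principle for Markov fields on a graph.
\newblock \emph{Z. Wahrsch. Verw. Gebiete}, 39:187--195, 1977.

\bibitem[Geo11]{Geo11}
H.-O. Georgii.
\newblock \emph{Gibbs Measures and Phase Transitions}.
\newblock De Gruyter, second edition, 2011.

\bibitem[Han96]{Han96}
K.~Handa.
\newblock Entropy production per site in (nonreversible) spin-flip processes.
\newblock \emph{J. Stat. Phys.}, 83:555--571, 1996.

\bibitem[Hol71]{Hol71}
R.~Holley.
\newblock Free energy in a Markovian model of a lattice spin system.
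\newblock \emph{Comm. Math. Phys.}, 23:87--99, 1971.

\bibitem[KS26]{KS26}
J.~K\"oppl and Y.~Steenbeck.
\newblock Asymptotically complete free-energy dissipation: a coarse MLSI holds at any positive temperature.
\newblock arXiv preprint, August 2026.

\end{thebibliography}

\end{document}
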